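\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\ot}{\otimes}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[$\calo$-operators with and without invariance]{$\calo$-operators and associative Yang-Baxter equations with and without invariance}
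\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the invariance hypothesis from the theorem of Bai, Guo and Ni that relates the associative Yang-Baxter equation to extended $\calo$-operators, and we determine exactly which solutions satisfy their original operator identity. The nonhomogeneous equation is included. We then show that on a semisimple algebra invariance forces a solution of the homogeneous equation to be skew-symmetric. For the nonhomogeneous equation, over an algebraically closed field of characteristic not $2$, it leaves finitely many conjugacy classes of solutions, and we list them all.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A two-tensor over an algebra $A$ can be read as a linear map from $A^*$ to $A$. Under this reading the skew-symmetric solutions of the associative Yang-Baxter equation~\cite{Ag1,Ag2} become $\calo$-operators, the relative Rota-Baxter operators that Kupershmidt~\cite{Ku} used for Lie algebras. Bai, Guo and Ni~\cite{BGN} introduced extended $\calo$-operators in order to reach the solutions whose symmetric part is invariant. Bai, Gao, Guo and Zhang~\cite{BGGZ} developed the operator approach for the nonhomogeneous equation, and versions for Poisson, Jordan and perm algebras have appeared recently~\cite{LL,LHL,ZL}.

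This paper answers two questions about the invariance hypothesis. The first is what becomes of the correspondence in~\cite{BGN} when the hypothesis is dropped. The second is which solutions on a semisimple algebra satisfy it.

\smallskip
{\bf Notations: } Algebras are associative algebras over a field $\bfk$. They need not be unital or finite-dimensional unless we say so. We fix $\mu\in\bfk$. If $\mu\neq0$, then $A$ is assumed to have a unit $1\neq0$. If $\mu=0$, then all terms containing $\mu$ are omitted. The dual space $A^*$ is an $A$-bimodule by
\[
\langle xu,y\rangle=\langle u,yx\rangle,\quad \langle ux,y\rangle=\langle u,xy\rangle,\quad\forall x,y\in A,\ u\in A^*.
\]
A tensor $r=\sum_ia_i\ot b_i\in A\ot A$ is identified with the map $u\mapsto\sum_i\langle u,a_i\rangle b_i$ from $A^*$ to $A$, and $r^t=\sum_ib_i\ot a_i$. Statements of~\cite{BGN} are numbered as in its arXiv version.

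\subsection{Yang-Baxter equations and extended $\calo$-operators}

With the usual notations $r_{12}=\sum_ia_i\ot b_i\ot1$, $r_{13}=\sum_ia_i\ot1\ot b_i$ and $r_{23}=\sum_i1\ot a_i\ot b_i$, put
\[
E(r)=r_{12}r_{13}+r_{13}r_{23}-r_{23}r_{12}-\mu r_{13}.
\]

\begin{defn}
The equation $E(r)=0$ is called the {\bf $\mu$-AYBE}. For $\mu=0$ it is the {\bf associative Yang-Baxter equation (AYBE)}, and for $\mu\ne0$ it is the nonhomogeneous equation of~\cite{OP,BGGZ}. Put
\[
r^\dagger=\mu\,1\ot1-r^t,\qquad s=r-r^\dagger=r+r^t-\mu\,1\ot1.
\]
We call $s$ the {\bf symmetrizer} of $r$. It is {\bf invariant} if
\begin{equation}\label{eq:inv}
(\id\ot L(x)-R(x)\ot\id)s=0
\end{equation}
for all $x\in A$, where $L(x)$ and $R(x)$ are the left and right multiplications by $x$.
\end{defn}

When the characteristic of $\bfk$ is not $2$, we write
\begin{equation}\label{eq:ab}
\alpha=(r+r^\dagger)/2,\qquad\beta=(r-r^\dagger)/2=s/2.
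\end{equation}
For $\mu=0$ these are the skew-symmetric and symmetric parts of $r$. Given $\kappa\in\bfk$, consider the tensor equation
\begin{equation}\label{eq:ten}
E(r)=(\kappa+1)\beta_{13}\beta_{23}
\end{equation}
and the operator identity
\begin{equation}\label{eq:op}
\alpha(u)\alpha(v)-\alpha\big(\alpha(u)v+u\alpha(v)\big)=\kappa\beta(u)\beta(v),\quad\forall u,v\in A^*.
\end{equation}
For $\kappa=-1$, Eq.~\eqref{eq:ten} is the $\mu$-AYBE. For $\mu=0$, it is the extended AYBE of mass $(\kappa+1)/4$ of~\cite{BGN}. One calls $\alpha$ an {\bf extended $\calo$-operator with modification $\beta$ of mass $\kappa$} if Eq.~\eqref{eq:op} holds and $\beta$ is a bimodule homomorphism with $\kappa\beta(u)v=\kappa u\beta(v)$. For $\beta=0$ one speaks of an {\bf $\calo$-operator} (of weight zero).

\begin{theorem}[Bai, Guo and Ni {\cite[Theorems 1.4 and 3.5]{BGN}}]\label{thm:bgn}
Suppose that the characteristic of $\bfk$ is not $2$, that $A$ is finite-dimensional, that $\mu=0$ and that $s$ is invariant. Then Eq.~\eqref{eq:ten} is equivalent to Eq.~\eqref{eq:op}.
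\end{theorem}

The closest later work is~\cite{BGGZ}. There, arbitrary solutions of the $\mu$-AYBE are described by generalized $\calo$-operators, whose weight is a binary operation. For $\mu=0$ and a symmetric Frobenius algebra this gives Rota-Baxter systems in the sense of Brzezi\'nski~\cite{Br}. The description yields $\calo$-operators of scalar weight on $A$ precisely when $s$ is invariant. For $\mu\neq0$, the solutions with invariant $s$ are classified in~\cite{BGGZ} for the complex unital algebras of dimensions two and three.

\subsection{The role of invariance}

Let $A_r$ be the subalgebra of $A$ generated by $\im r+\im r^t+\bfk\mu1$. We say that $s$ is {\bf $A_r$-invariant} if Eq.~\eqref{eq:inv} holds for all $x\in A_r$. Our first result combines Theorems~\ref{thm:general} and~\ref{thm:exact}.

\begin{theorem}\label{thm:A}
Suppose that the characteristic of $\bfk$ is not $2$. Let $A$, $\mu$, $\kappa$ and $r\in A\ot A$ be arbitrary.
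\begin{enumerate}
\item Eq.~\eqref{eq:ten} holds if and only if, for all $u,v\in A^*$,
\begin{equation}\label{eq:full}
\begin{split}
\alpha(u)\alpha(v)-\alpha\big(\alpha(u)v+u\alpha(v)\big)={}&\kappa\beta(u)\beta(v)+\alpha\big(\beta(u)v-u\beta(v)\big)\\
&+\frac{\kappa+1}{2}\Big(\beta\big(\beta(u)v\big)-\beta(u)\beta(v)\Big).
\end{split}
\end{equation}
The last two terms vanish if $s$ is $A_r$-invariant.
\item If $\kappa\neq0$, then any two of Eq.~\eqref{eq:ten}, Eq.~\eqref{eq:op} and the $A_r$-invariance of $s$ imply the third.
\end{enumerate}
\end{theorem}

Item (i) contains Theorem~\ref{thm:bgn}. Item (ii) shows that $A_r$-invariance is the exact hypothesis for that theorem, and the restriction $\kappa\neq0$ cannot be omitted (Example~\ref{ex:zero}). For a solution of the $\mu$-AYBE, $A_r$-invariance is equivalent to the classical Yang-Baxter equation (Proposition~\ref{pp:cybe}). The remaining solutions are governed by ordinary $\calo$-operators as well: over any field, $r$ solves the $\mu$-AYBE if and only if a certain skew-symmetric tensor is an $\calo$-operator on the upper triangular $2\times2$ matrices over $A$ (Theorem~\ref{thm:tri}).

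Our second result combines Proposition~\ref{pp:rigid} and Theorem~\ref{thm:class}. Two tensors are {\bf conjugate} if an inner automorphism of $A$ takes one to the other.

\begin{theorem}\label{thm:B}
\begin{enumerate}
\item In a semiprime algebra over any field, a solution of the AYBE with invariant symmetrizer is skew-symmetric.
\item Let $\bfk$ be algebraically closed of characteristic not $2$, let $\mu\neq0$ and let $A=M_{n_1}(\bfk)\times\cdots\times M_{n_m}(\bfk)$. The conjugacy classes of solutions of the $\mu$-AYBE with invariant symmetrizer are in bijection with the pairs consisting of a marked cycle on $n_1+\cdots+n_m$ letters (Definition~\ref{de:cycle}) and a subset of $\{1,\dots,m\}$. Representatives are given by Eqs.~\eqref{eq:rG} and~\eqref{eq:list}.
\end{enumerate}
\end{theorem}

Item (ii) is an associative counterpart of the theorem of Belavin and Drinfeld~\cite{BD}. For $m=1$, a marked cycle is one of Schedler's associative Belavin-Drinfeld structures~\cite{Sc} together with a distinguished letter. Such structures were used in~\cite{Sc,Po} to classify solutions with two spectral parameters, and related data occur in~\cite{Mu}. Our proof does not use these classifications. For matrix algebras in characteristic zero, Item (i) is the constant counterpart of the absence of trigonometric and quasi-trigonometric solutions proved in~\cite[Theorem 0.2]{Po} and~\cite[Theorem 7.5]{Ab}, and we do not claim that case as new. The skew-symmetric solutions of the AYBE are not classified here.

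\subsection{Layout of the paper}

Section~\ref{sec:prelim} collects the identities that translate between tensors and operators. Section~\ref{sec:general} proves Theorem~\ref{thm:A} and gives the construction with triangular matrices. Section~\ref{sec:ss} proves Theorem~\ref{thm:B} and applies it to extended $\calo$-operators and Rota-Baxter operators.

\section{Operator forms and invariance}\label{sec:prelim}

In Section~\ref{ss:forms} we write $E(r)$ as an operator in two ways. In Section~\ref{ss:inv} we do the same for invariance under a single element. The field is arbitrary throughout this section.

\subsection{Two operator forms}\label{ss:forms}

We identify $X=\sum_ix_i\ot y_i\ot z_i\in A^{\ot3}$ with the bilinear map
\[
X(u,v)=\sum_i\langle u,x_i\rangle\langle v,y_i\rangle z_i,\quad u,v\in A^*.
\]
This map determines $X$ whatever the dimension of $A$. Let $\tau(x\ot y\ot z)=z\ot x\ot y$, so that $\tau^3=1$. For $p,q\in A\ot A$ write $\{p,q\}=p_{13}q_{23}$. Evaluation on pure tensors gives
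\begin{equation}\label{eq:dict}
\begin{gathered}
\{p,q\}(u,v)=p(u)q(v),\\
(\tau\{q,p^t\})(u,v)=p\big(uq(v)\big),\qquad(\tau^2\{p^t,q\})(u,v)=p\big(q(u)v\big),
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:E}
E(r)=\{r,r\}+\tau\{r^t,r^t\}-\tau^2\{r^t,r\}-\mu r_{13}.
\end{equation}
Define a product on $A^*$ by
\[
u*_rv=r(u)v+u\,r^\dagger(v).
\]
The operator forms below go back to~\cite[Theorem 3.5(i)]{BGN} and~\cite[Section 2]{BGGZ}. We need the precise relation between them, so we include the computation.

\begin{lemma}\label{le:forms}
For every $r\in A\ot A$ and all $u,v\in A^*$,
\begin{align}
E(r)(u,v)&=r(u)r(v)-r(u*_rv),\label{eq:f1}\\
(\tau^2E(r))(u,v)&=r^\dagger(u)r^\dagger(v)-r^\dagger(u*_rv).\label{eq:f2}
\end{align}
Moreover $r^{\dagger\dagger}=r$ and $E(r^\dagger)=E(r^t)$.
\end{lemma}

\begin{proof}
Write $q=r^\dagger$, so that $q^t=\mu\,1\ot1-r$ and $q^\dagger=r$. By Eq.~\eqref{eq:dict}, the two displayed claims are
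\begin{align}
E(r)&=\{r,r\}-\tau\{q,r^t\}-\tau^2\{r^t,r\},\label{eq:t1}\\
\tau^2E(r)&=\{q,q\}-\tau\{q,q^t\}-\tau^2\{q^t,r\}.\label{eq:t2}
\end{align}
The first follows from Eq.~\eqref{eq:E} and $\tau\{1\ot1,r^t\}=r_{13}$. For the second, put $r_{ji}=(r^t)_{ij}$ and expand:
\begin{align*}
\{q,q\}&=\{r^t,r^t\}-\mu r_{32}-\mu r_{31}+\mu^2\,1\ot1\ot1,\\
\tau\{q,q^t\}&=\tau\{r^t,r\}-\mu r_{31}-\mu r_{12}+\mu^2\,1\ot1\ot1,\\
\tau^2\{q^t,r\}&=\mu r_{12}-\tau^2\{r,r\}.
\end{align*}
So the right hand side of Eq.~\eqref{eq:t2} is $\tau^2\{r,r\}+\{r^t,r^t\}-\tau\{r^t,r\}-\mu r_{32}$. This is $\tau^2E(r)$ because $\tau^2r_{13}=r_{32}$. Finally, for any $p\in A\ot A$,
\begin{align*}
E(\mu\,1\ot1-p)={}&(\mu-p_{12})(\mu-p_{13})+(\mu-p_{13})(\mu-p_{23})\\
&-(\mu-p_{23})(\mu-p_{12})-\mu(\mu-p_{13})=E(p).
\end{align*}
Take $p=r^t$.
\end{proof}

\subsection{Invariance under a subalgebra}\label{ss:inv}

For a symmetric $s\in A\ot A$, let $Z(s)$ be the set of $x\in A$ satisfying Eq.~\eqref{eq:inv}, and put
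\[
u\circ v=s(u)v-u\,s(v),\quad u,v\in A^*.
\]
The first item below is the elementwise form of~\cite[Lemma 3.2]{BGN}.

\begin{lemma}\label{le:inv}
\begin{enumerate}
\item Each of the following conditions, imposed for all $u,v\in A^*$, is equivalent to $x\in Z(s)$:
\[
\langle u\circ v,x\rangle=0;\qquad s(xu)=x\,s(u);\qquad s(vx)=s(v)x.
\]
In particular, $Z(s)$ is a subalgebra, and it contains the unit of $A$ if there is one.
\item If $s$ is the symmetrizer of $r$, then $s$ is $A_r$-invariant if and only if $r(u\circ v)=r^\dagger(u\circ v)=0$ for all $u,v\in A^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The pairing of the left hand side of Eq.~\eqref{eq:inv} with $u\ot v$ is $\langle v,x\,s(u)\rangle-\langle u,s(v)x\rangle$. Since $s$ is symmetric, this equals each of
\[
\langle u\circ v,x\rangle,\qquad\langle v,x\,s(u)-s(xu)\rangle,\qquad\langle u,s(vx)-s(v)x\rangle.
\]

(ii) For $p\in A\ot A$, the kernel of $p$ is the annihilator of $\im p^t$. So by Item (i) the stated condition means that $Z(s)$ contains $\im r^t$ and $\im(\mu\,1\ot1-r)$. As $Z(s)$ is a subalgebra containing $\mu1$, this means $A_r\subseteq Z(s)$.
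\end{proof}

\section{$\calo$-operators and the $\mu$-AYBE without invariance}\label{sec:general}

We find the operator form of Eq.~\eqref{eq:ten} for an arbitrary tensor in Section~\ref{ss:full}, and decide in Section~\ref{ss:exact} when it reduces to Eq.~\eqref{eq:op}. In Section~\ref{ss:tri} we pass to a larger algebra on which every solution becomes an $\calo$-operator.

\subsection{The general operator identity}\label{ss:full}

The point is that nothing is lost by averaging the two forms in Lemma~\ref{le:forms}.

\begin{theorem}\label{thm:general}
Suppose that the characteristic of $\bfk$ is not $2$. For every $r\in A\ot A$ and $\kappa\in\bfk$, Eq.~\eqref{eq:ten} is equivalent to Eq.~\eqref{eq:full}. If $s$ is $A_r$-invariant, then the last two terms of Eq.~\eqref{eq:full} vanish, so Eq.~\eqref{eq:ten} is equivalent to Eq.~\eqref{eq:op}.
\end{theorem}

\begin{proof}
We have $r=\alpha+\beta$ and $r^\dagger=\alpha-\beta$. Hence
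\[
u*_rv=\alpha(u)v+u\alpha(v)+\beta(u)v-u\beta(v),
\]
and the average of Eqs.~\eqref{eq:f1} and~\eqref{eq:f2} is
\[
\big(\tfrac12(1+\tau^2)E(r)\big)(u,v)=\alpha(u)\alpha(v)+\beta(u)\beta(v)-\alpha(u*_rv).
\]
Put $W=\{\beta,\beta\}$. By Eq.~\eqref{eq:dict},
\begin{equation}\label{eq:W}
W(u,v)=\beta(u)\beta(v),\qquad(\tau^2W)(u,v)=\beta\big(\beta(u)v\big).
\end{equation}
Therefore the left hand side of Eq.~\eqref{eq:full} minus its right hand side is the value at $(u,v)$ of
\[
\tfrac12(1+\tau^2)\big(E(r)-(\kappa+1)W\big).
\]
The operator $1+\tau^2$ is invertible, since $(1+\tau^2)(1+\tau-\tau^2)=2$. This proves the equivalence.

Suppose that $s$ is $A_r$-invariant. Then $\alpha(u\circ v)=0$ by Lemma~\ref{le:inv}(ii). Since $\beta(u)\in A_r$, Lemma~\ref{le:inv}(i) gives $\beta(\beta(u)v)=\beta(u)\beta(v)$.
\end{proof}

\subsection{The exact range of extended $\calo$-operators}\label{ss:exact}

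\begin{theorem}\label{thm:exact}
Suppose that the characteristic of $\bfk$ is not $2$ and that $\kappa\neq0$. For $r\in A\ot A$, any two of the following conditions imply the third.
\begin{enumerate}
\item Eq.~\eqref{eq:ten} holds.
\item Eq.~\eqref{eq:op} holds.
\item The symmetrizer $s$ is $A_r$-invariant.
\end{enumerate}
When they hold, $A_r=\im r+\im r^t+\bfk\mu1$ is finite-dimensional, and $\alpha:A_r^*\to A_r$ is an extended $\calo$-operator with modification $\beta$ of mass $\kappa$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:general} it suffices, for the first claim, to deduce (iii) from (i) and (ii). We have $\alpha^\dagger=\alpha$. So Lemma~\ref{le:forms}, applied to $\alpha$, shows that the left hand side of Eq.~\eqref{eq:op} is given both by $E(\alpha)$ and by $\tau^2E(\alpha)$. Thus (ii) gives $\kappa W=E(\alpha)=\kappa\tau^2W$. By Eq.~\eqref{eq:W} and Lemma~\ref{le:inv}(i), we get $\im\beta\subseteq Z(s)$, that is, $\beta(u\circ v)=0$. Also the last term of Eq.~\eqref{eq:full} vanishes. By (i), Eq.~\eqref{eq:full} holds, and subtracting Eq.~\eqref{eq:op} from it leaves $\alpha(u\circ v)=0$. Now Lemma~\ref{le:inv}(ii) gives (iii).

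For the second claim, let $V=\im r+\im r^t+\bfk\mu1=\im\alpha+\im\beta+\bfk\mu1$. For $x\in V$, the products $x\beta(u)=\beta(xu)$ and $\beta(u)x=\beta(ux)$ lie in $V$. By Eq.~\eqref{eq:op}, so does $\alpha(u)\alpha(v)$. Hence $V=A_r$. The identity $E(\alpha)=\kappa W$ holds in $A_r^{\ot3}$. Lemma~\ref{le:inv}(i), applied to the algebra $A_r$, shows that $\beta$ is a bimodule homomorphism with $\beta(u)v=u\beta(v)$ on $A_r^*$.
\end{proof}

Aguiar~\cite{Ag2} showed that a solution of the AYBE with invariant symmetric part solves the classical Yang-Baxter equation. With $A_r$-invariance the implication can be reversed. Related criteria for quadratic Lie algebras are in~\cite{Go}.

\begin{prop}\label{pp:cybe}
Let $r$ be a solution of the $\mu$-AYBE over any field. The following conditions are equivalent.
\begin{enumerate}
\item The symmetrizer $s$ is $A_r$-invariant.
\item The tensor $r^t$ is a solution of the $\mu$-AYBE.
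\item $[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0$.
\end{enumerate}
In particular, they hold whenever $A_r$ is commutative.
\end{prop}

\begin{proof}
We have $u\circ v=u*_rv-u*_{r^\dagger}v$. Apply Lemma~\ref{le:forms} to $r$ and to $r^\dagger$, and use $E(r)=0$ and $E(r^\dagger)=E(r^t)$. This gives
\[
r(u\circ v)=(\tau^2E(r^t))(u,v),\qquad r^\dagger(u\circ v)=E(r^t)(u,v).
\]
So (i) and (ii) are equivalent by Lemma~\ref{le:inv}(ii). The left hand side in (iii) equals $E(r)-\sigma_{13}E(r^t)$, where $\sigma_{13}$ exchanges the outer tensor factors. So (ii) and (iii) are equivalent.
\end{proof}

\begin{exam}
Let $\mu=0$ and $A=M_2(\bfk)$, with matrix units $e_{ij}$, in characteristic not $2$.
\begin{enumerate}
\item The tensor $r=1\ot e_{12}$ solves the AYBE and $A_r$ is commutative. So Eq.~\eqref{eq:op} holds with $\kappa=-1$. Theorem~\ref{thm:bgn} does not apply to $A$, because $e_{11}\notin Z(s)$.
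\item The tensor $r=e_{11}\ot e_{12}$ solves the AYBE. For $x=e_{11}\in A_r$, the left hand side of Eq.~\eqref{eq:inv} is $e_{12}\ot e_{11}$. So, for $\kappa=-1$, Eq.~\eqref{eq:full} holds and Eq.~\eqref{eq:op} fails.
\end{enumerate}
\end{exam}

\begin{exam}\label{ex:zero}
Theorem~\ref{thm:exact} is false for $\kappa=0$. Let $\mu=0$, let $F$ be a vector space with basis $f_1,f_2$, and choose $W\in F^{\ot3}$ with $\tau W\neq W$. Let $A$ have the basis $f_i,x_i,y_i$, $i=1,2$. Define products $y_iy_j,\,x_iy_j\in F$ by
\[
\sum_{i,j}f_i\ot f_j\ot y_iy_j=W,\qquad\sum_{i,j}f_i\ot f_j\ot x_iy_j=\tfrac12(W-\tau W),
\]
and let all other products of basis elements be zero. All triple products vanish, so $A$ is associative. Put
\[
\alpha=\sum_i(f_i\ot x_i-x_i\ot f_i),\qquad\beta=\sum_i(f_i\ot y_i+y_i\ot f_i).
\]
Then $\{\alpha,\alpha\}=\{\beta,\alpha\}=0$, $\{\beta,\beta\}=W$ and $\{\alpha,\beta\}=\frac12(W-\tau W)$. By Eq.~\eqref{eq:dict}, the left hand side of Eq.~\eqref{eq:full} is zero, and for $\kappa=0$ its right hand side is $-\tau^2\{\alpha,\beta\}+\frac12(\tau^2W-W)=0$. Thus $r=\alpha+\beta$ satisfies Eqs.~\eqref{eq:ten} and~\eqref{eq:op}. But $\tau^2W\neq W$, so $\im\beta\not\subseteq Z(s)$.
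\end{exam}

\subsection{$\calo$-operators on triangular matrices}\label{ss:tri}

Let $\hat A=Ae_{11}\oplus Ae_{12}\oplus Ae_{22}$ be the algebra of upper triangular $2\times2$ matrices over $A$. For $p=\sum_ia_i\ot b_i$ and matrix units $e,e'$, write $p[e,e']=\sum_ia_ie\ot b_ie'$, and similarly for three-tensors. Define the skew-symmetric tensor
\[
\hat r=r[e_{12},e_{22}]+r^\dagger[e_{12},e_{11}]-r^t[e_{22},e_{12}]-(r^\dagger)^t[e_{11},e_{12}]\in\hat A\ot\hat A.
\]
It determines $r$. The formula comes from viewing $(r,r^\dagger)$ as one map into $A\times A$ and applying the semidirect sum construction of~\cite[Corollary 3.17]{BGN}.

\begin{theorem}\label{thm:tri}
Over any field, the following conditions on $r\in A\ot A$ are equivalent.
\begin{enumerate}
\item $r$ is a solution of the $\mu$-AYBE in $A$.
\item $\hat r$ is a solution of the homogeneous AYBE in $\hat A$.
\item $\hat r:\hat A^*\to\hat A$ is an $\calo$-operator of weight zero.
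\end{enumerate}
\end{theorem}

\begin{proof}
Since $\hat r^t=-\hat r$, Items (ii) and (iii) are equivalent by Eq.~\eqref{eq:f1}, applied to $\hat A$ with $0$ in place of $\mu$. By Eq.~\eqref{eq:E}, Item (ii) says that $(1+\tau+\tau^2)\{\hat r,\hat r\}=0$. With $q=r^\dagger$,
\begin{align*}
\{\hat r,\hat r\}={}&\{r,r\}[e_{12},e_{12},e_{22}]-\{q,r^t\}[e_{12},e_{22},e_{12}]-\{r^t,r\}[e_{22},e_{12},e_{12}]\\
&+\{q,q\}[e_{12},e_{12},e_{11}]-\{q,q^t\}[e_{12},e_{11},e_{12}]-\{q^t,r\}[e_{11},e_{12},e_{12}].
\end{align*}
In each row, apply $\tau$ to the second term and $\tau^2$ to the third. This does not change the cyclic sum. By Eqs.~\eqref{eq:t1} and~\eqref{eq:t2}, that sum is
\[
(1+\tau+\tau^2)\Big(E(r)[e_{12},e_{12},e_{22}]+(\tau^2E(r))[e_{12},e_{12},e_{11}]\Big).
\]
The six triples of matrix units occurring here are distinct. So the sum vanishes if and only if $E(r)=0$.
\end{proof}

\section{Invariant symmetrizers on semisimple algebras}\label{sec:ss}

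In Section~\ref{ss:double} we encode solutions by subalgebras of $A\times A$ and settle the case $\mu=0$. For $\mu\neq0$, the classification is stated in Section~\ref{ss:cycles} and proved in Section~\ref{ss:proof}. Its operator versions are in Section~\ref{ss:appl}.

\subsection{Admissible subalgebras}\label{ss:double}

The passage to $A\times A$ is modelled on the Lie algebra case~\cite{BD,Se}. Let $A\neq0$ be unital and finite-dimensional. Let $s\in A\ot A$ be symmetric, invariant and nondegenerate. By Lemma~\ref{le:inv}, $s:A^*\to A$ is a bimodule isomorphism. So $\psi_0=s^{-1}(1)$ satisfies $x\psi_0=\psi_0x=s^{-1}(x)$. In other words, $\psi_0$ is a trace and the form $\psi_0(xy)$ is nondegenerate. Put
\[
D=A\times A,\qquad\delta(x)=(x,x),\qquad\psi(a,b)=\psi_0(a-b).
\]
Orthogonality in $D$ refers to the nondegenerate symmetric form $\psi(\xi\eta)$. The group $A^\times$ acts on $D$ by conjugation through $\delta$.

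\begin{defn}
A subalgebra $\cL$ of $D$ is {\bf admissible} if $D=\delta(A)\oplus\cL$ and
\begin{equation}\label{eq:adm}
\psi(\xi\eta)=\mu\,\psi(\xi)\psi(\eta),\quad\forall\xi,\eta\in\cL.
\end{equation}
\end{defn}

Since $\psi\neq0$ and $\psi(\delta(A))=0$, we have $\psi(\cL)\neq0$ for every admissible $\cL$.

\begin{lemma}\label{le:adm}
The map $r\mapsto\cL_r=\{(r(u),r^\dagger(u))\mid u\in A^*\}$ is a bijection from the solutions of the $\mu$-AYBE with symmetrizer $s$ to the admissible subalgebras. It commutes with conjugation by $A^\times$.
\end{lemma}

\begin{proof}
Each vector space complement of $\delta(A)$ is the set of elements $\xi_u=(p(u),q(u))$, $u\in A^*$, for a unique pair $p,q\in A\ot A$ with $p-q=s$. Put $u*v=p(u)v+uq(v)$. Then
\[
p(u)p(v)-q(u)q(v)=p(u)s(v)+s(u)q(v)=s(u*v).
\]
Since $\psi_0(s(u))=\langle u,1\rangle$, we obtain
\[
\psi(\xi_u)=\langle u,1\rangle,\qquad\psi(\xi_u\xi_v)=\langle u*v,1\rangle=\langle v,p(u)\rangle+\langle u,q(v)\rangle.
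\]
So Eq.~\eqref{eq:adm} means $q=p^\dagger$. The first display also shows that $\xi_u\xi_v$ lies in the complement if and only if it equals $\xi_{u*v}$. For $q=p^\dagger$, this holds for all $u,v$ if and only if $E(p)=0$, by Lemma~\ref{le:forms}. The last claim follows because inner automorphisms fix $s$ and $1\ot1$.
\end{proof}

The homogeneous and nonhomogeneous equations behave in opposite ways.

\begin{prop}\label{pp:rigid}
Let $A$ be an algebra over any field, and let $r$ be a solution of the $\mu$-AYBE with symmetrizer $s$.
\begin{enumerate}
\item If $\mu=0$, $A$ is semiprime and $s$ is invariant, then $s=0$.
\item If $\mu\neq0$, then $s\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Suppose $s\neq0$. By Lemma~\ref{le:inv}, $J=\im s$ is a finite-dimensional ideal. An ideal of a semiprime algebra is semiprime, so $J$ is semisimple. Its unit $e$ is central in $A$. The homomorphism $x\mapsto ex$ sends $r$ to a solution in $J$ with the same symmetrizer, and $s$ is nondegenerate as an element of $J\ot J$. So we may assume $A=J$ and form $\cL=\cL_r$.

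By Eq.~\eqref{eq:adm}, $\psi(\cL^2)=0$. A nilpotent matrix over a division ring is conjugate to a strictly triangular one, and hence is a sum of commutators. So the trace $\psi$ vanishes on the nilpotent elements of the semisimple algebra $D$, and in particular on $\rad\cL$. The algebra $\cL/\rad\cL$ is unital or zero, so $\cL=\cL^2+\rad\cL$. Hence $\psi(\cL)=0$, a contradiction.

(ii) Suppose $r=r^\dagger$. By Eq.~\eqref{eq:f1}, $r(u*_rv)=r(u)r(v)$. So $\im r+\bfk1$ is a subalgebra, and it contains $\im r^t$. We may therefore assume that $A$ is finite-dimensional. The product $*_r$ is associative, since both bracketings of $u,v,w$ give
\[
r(u)r(v)w+r(u)\,v\,r(w)+u\,r(v)r(w).
\]
Also $\langle u*_rv,1\rangle=\mu\langle u,1\rangle\langle v,1\rangle$. Thus $u\mapsto\mu\langle u,1\rangle$ is a homomorphism from $(A^*,*_r)$ onto $\bfk$. Idempotents lift along surjections of finite-dimensional algebras, so there is $u=u*_ru$ with $\langle u,1\rangle\neq0$. Then $a=r(u)$ is idempotent and $u=au+ua$. Pairing this with $a$ gives $\langle u,a\rangle=2\langle u,a\rangle$, so $\langle u,a\rangle=0$. Pairing it with $1$ gives $\langle u,1\rangle=2\langle u,a\rangle=0$, a contradiction.
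\end{proof}

\subsection{Marked cycles}\label{ss:cycles}

For the rest of the paper $\bfk$ is algebraically closed of characteristic not $2$, and
\[
A=M_{n_1}(\bfk)\times\cdots\times M_{n_m}(\bfk),\qquad n=n_1+\cdots+n_m,\qquad d=\dim A.
\]
We realize $A$ as block diagonal $n\times n$ matrices. This divides $\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_m$, called {\bf blocks}. We identify the bimodules $A^*$ and $A$ by the form $\tr(xy)$. Let $\pi_l$ be the unit of the $l$-th factor and put
\[
\Omega_l=\sum_{i,j\in I_l}e_{ij}\ot e_{ji},\qquad\Omega=\Omega_1+\cdots+\Omega_m.
\]
As an operator, $\Omega_l$ is the multiplication by $\pi_l$. The bimodule endomorphisms of $A$ are the multiplications by central elements. So the invariant symmetric tensors are the sums $\sum_l\lambda_l\Omega_l$ with $\lambda_l\in\bfk$.

\begin{defn}\label{de:cycle}
A {\bf pattern} is a triple $\Gamma=(\cP,T,i_0)$ as follows.
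\begin{enumerate}
\item $\cP$ is a partition of $\{1,\dots,n\}$ into intervals, called {\bf cells}, each contained in a block. We write $i\sim j$ if $i$ and $j$ lie in the same cell.
\item $T$ is a permutation of $\{1,\dots,n\}$ that maps each cell into some block by a translation. Thus $Ti-Tj=i-j$ whenever $i\sim j$.
\item $\{i_0\}$ is a cell.
\end{enumerate}
A pattern is a {\bf marked cycle} if $T$ is an $n$-cycle.
\end{defn}

For a marked cycle $\Gamma$, define a linear map $\theta:A\to A$ by
\[
\theta(e_{ij})=\begin{cases}e_{Ti,Tj}&\text{if }i\sim j\text{ and }i\neq i_0,\\0&\text{otherwise.}\end{cases}
\]
Every letter reaches $i_0$ in fewer than $n$ steps, so $\theta^n=0$. Put
\begin{equation}\label{eq:rG}
r_\Gamma=\sum_{i\le j}\sum_{k\ge0}e_{ji}\ot\theta^k(e_{ij})-\sum_{i<j}\sum_{k\ge1}\theta^k(e_{ij})\ot e_{ji},
\end{equation}
where $i$ and $j$ run over pairs of letters in a common block.

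\begin{theorem}\label{thm:class}
Let $\mu\neq0$. For each marked cycle $\Gamma$ and each subset $S\subseteq\{1,\dots,m\}$, the tensor
\begin{equation}\label{eq:list}
r_{\Gamma,S}=\mu\Big(r_\Gamma-\sum_{l\in S}\Omega_l\Big)
\end{equation}
is a solution of the $\mu$-AYBE with symmetrizer $\mu(\Omega-2\sum_{l\in S}\Omega_l)$. Every solution of the $\mu$-AYBE in $A$ with invariant symmetrizer is conjugate to $r_{\Gamma,S}$ for exactly one pair $(\Gamma,S)$.
\end{theorem}

\subsection{Proof of the classification}\label{ss:proof}

Replacing $r$ by $r/\mu$, we assume $\mu=1$. Let $r$ be a solution with symmetrizer $s=\sum_l\lambda_l\Omega_l$. Its projection to the $l$-th factor is a solution with symmetrizer $\lambda_l\Omega_l$. So $\lambda_l\neq0$ by Proposition~\ref{pp:rigid}(ii). Thus Lemma~\ref{le:adm} applies, with
\[
\psi(a,b)=\sum_l\lambda_l^{-1}\tr\big(\pi_l(a-b)\big).
\]
The algebra $D$ has $2m$ simple modules. We give the $l$-th simple module of the first copy of $A$ the {\bf charge} $\lambda_l^{-1}$, and that of the second copy the charge $-\lambda_l^{-1}$. If a flag is chosen in each of these modules, its successive quotients are called {\bf layers} and inherit the charge. The next lemma is an elementary analogue of the description of Lagrangian Lie subalgebras in~\cite{De}.

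\begin{lemma}\label{le:flags}
Let $\cL$ be admissible. There are a flag in each simple $D$-module, a division of the layers into pairs of opposite charge, a linear isomorphism between the members of each pair, and a distinguished pair $(F_0,F_0')$ of one-dimensional layers with $F_0$ of charge $1$, having the following property. An element of $D$ lies in $\cL$ if and only if it preserves the flags, commutes with the isomorphisms of all undistinguished pairs, and acts as zero on $F_0'$. Moreover $\lambda_l=\pm1$ for all $l$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:adm}, $\cL_0=\cL\cap\ker\psi$ is an ideal of $\cL$ that is orthogonal to $\cL$ and to $1$. It has dimension $d-1$. Since $\psi(1)=0$, the subalgebra $\cM=\cL_0\oplus\bfk1$ is isotropic of dimension $d$. So $\cM=\cM^\perp$. Also $\cM\cap\delta(A)=\bfk1$.

In each simple $D$-module choose a composition series for the action of $\cM$. Let $P\subseteq D$ be the algebra preserving these flags, and let $N$ be its ideal of elements acting as zero on all layers. Then $N=P^\perp$. From $\cM\subseteq P$ we get $N\subseteq\cM$. Hence $\cM/N$ is its own orthogonal complement in
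\[
P/N=\prod_{F\text{ a layer}}\End(F),
\]
where each factor carries its trace form multiplied by its charge.

The layers are simple $\cM$-modules. Group them into isomorphism classes. By the density theorem, $\cM/N$ is a product of matrix algebras, one for each class, embedded diagonally in the factors of that class. Different classes are orthogonal, so each diagonal is its own orthogonal complement within its class. Comparing dimensions, each class has two members. By isotropy, their charges add up to zero. Choose an $\cM$-module isomorphism for each of these pairs. Then $\cM$ consists of the elements of $P$ commuting with all the chosen isomorphisms.

The ideal $\cL_0$ is the kernel of a unital homomorphism $\cM\to\bfk$. This homomorphism kills the nilpotent ideal $N$, so it is the action on some pair $(F_0,F_0')$ of one-dimensional layers. Let $\cL^+$ consist of the elements of $P$ commuting with the isomorphisms of all the other pairs. It has dimension $d+1$, and $\cL_0$ is an ideal of $\cL^+$ on which $\psi$ vanishes. Hence $\cL^+=\cL_0^\perp\supseteq\cL$. Now $\cL/\cL_0$ is a one-dimensional subalgebra of
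\[
\cL^+/\cL_0=\End(F_0)\times\End(F_0')=\bfk\times\bfk
\]
not containing the unit. So it is one of the two factors, say the first. Eq.~\eqref{eq:adm} then says that the charge of $F_0$ equals its own square, so it is $1$.

Finally let $\pi$ be the sum of those $\pi_l$ with $\lambda_l=\pm1$. We have just seen that $\pi\neq0$. Paired layers have opposite charges, so $\delta(\pi)\in\cM\cap\delta(A)=\bfk1$. Hence $\pi=1$.
\end{proof}

We next remove the signs. For $S\subseteq\{1,\dots,m\}$ put $\pi_S=\sum_{l\in S}\pi_l$ and $\Omega_S=\sum_{l\in S}\Omega_l$. Consider the automorphism of $D$ that exchanges the two copies of $M_{n_l}(\bfk)$ for each $l\in S$. It fixes $\delta(A)$ pointwise, and it interchanges the traces $\psi$ belonging to $s=\Omega$ and to $s=\Omega-2\Omega_S$. It sends
\[
\big(r(x),\,r(x)-x\big)\quad\text{to}\quad\big(r(x)-\pi_Sx,\ r(x)-x+\pi_Sx\big).
\]
By Lemma~\ref{le:adm}, $r\mapsto r-\Omega_S$ is therefore a bijection between the solutions with these two symmetrizers, compatible with conjugation. Conjugate tensors with invariant symmetrizers have the same symmetrizer. So it remains to treat the case
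\[
s=\Omega,\qquad\psi(a,b)=\tr a-\tr b,
\]
which we assume for the rest of this subsection.

For a pattern $\Gamma$, define block triangular subalgebras of $A$ by
\begin{align*}
P_+&=\{a\in A\mid a_{ij}=0\text{ if }i>j\text{ and }i\not\sim j\},\\
P_-&=\{b\in A\mid b_{ij}=0\text{ if }i<j\text{ and }T^{-1}i\not\sim T^{-1}j\},
\end{align*}
and subalgebras of $D$ by
\begin{align*}
\cL_\Gamma^+&=\{(a,b)\in P_+\times P_-\mid b_{Ti,Tj}=a_{ij}\text{ if }i\sim j\text{ and }i\neq i_0\},\\
\cM_\Gamma&=\{(a,b)\in\cL^+_\Gamma\mid b_{Ti_0,Ti_0}=a_{i_0i_0}\},\\
\cL_\Gamma&=\{(a,b)\in\cL^+_\Gamma\mid b_{Ti_0,Ti_0}=0\}.
\end{align*}
Both $\cM_\Gamma$ and $\cL_\Gamma$ have dimension $d$, and $\cL_\Gamma$ is an ideal of $\cL_\Gamma^+=\cL_\Gamma\oplus\bfk1$. On $\cL_\Gamma^+$ we have $\psi(a,b)=a_{i_0i_0}-b_{Ti_0,Ti_0}$. Hence $\cM_\Gamma=\cM_\Gamma^\perp$, and $\cL_\Gamma$ satisfies Eq.~\eqref{eq:adm}.

Let $G=A^\times$, an irreducible variety of dimension $d$, and let $H\subseteq G$ be the group of diagonal matrices. For $g\in G$ and $X\subseteq D$, write $X^g=(g,1)X(g,1)^{-1}$. If a unit $(a,b)$ of $D$ normalizes $X$, then
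\begin{equation}\label{eq:conj}
X^{bga^{-1}}=\delta(b)\,X^g\,\delta(b)^{-1},
\end{equation}
because $(bga^{-1},1)=\delta(b)(g,1)(a,b)^{-1}$.

\begin{lemma}\label{le:pattern}
Every admissible subalgebra $\cL$ is conjugate to $\cL_\Gamma^g$ for some $g\in G$ and a unique pattern $\Gamma$.
\end{lemma}

\begin{proof}
The charges are $1$ on the first copy of $A$ and $-1$ on the second. Since $1\neq-1$, each pair in Lemma~\ref{le:flags} has one layer from each copy, and $F_0$ belongs to the first. Choose ordered bases of the layers that correspond under the isomorphisms. Lift them to bases of the simple modules, arranging the layers so that the flag stabilizer is block upper triangular in the first copy and block lower triangular in the second. The layers of the first copy then define $\cP$, the pairing defines $T$, and $F_0$ defines $i_0$. The changes of basis give $g_1,g_2\in G$ with $\cL=(g_1,g_2)\cL_\Gamma(g_1,g_2)^{-1}$. Take $g=g_2^{-1}g_1$.

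For uniqueness, note that $\cL_\Gamma^g$ determines $\cM_\Gamma^g=(\cL_\Gamma^g\cap\ker\psi)\oplus\bfk1$. The two projections of $\cM_\Gamma$ are $P_+$ and $P_-$. So the flags consist of all $\cM_\Gamma^g$-submodules of the simple $D$-modules. The pairs are the isomorphism classes of layers, and the distinguished pair is the one annihilated by $\cL_\Gamma^g\cap\ker\psi$. The dimensions and positions of these layers are unchanged by conjugation, and they determine $\Gamma$.
\end{proof}

\begin{lemma}\label{le:cycle}
If $\cL_\Gamma^g$ is admissible for some $g\in G$, then $T$ is an $n$-cycle.
\end{lemma}

\begin{proof}
Write $\cM=\cM_\Gamma$. We first find $h\in H$ such that
\begin{equation}\label{eq:diag}
\delta(x)\in\cM^h\ \Longrightarrow\ x\text{ is diagonal}.
\end{equation}
For any $h=\mathrm{diag}(h_1,\dots,h_n)\in H$, the condition $\delta(x)\in\cM^h$ means
\begin{equation}\label{eq:fix}
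x\in P_+\cap P_-,\qquad x_{Ti,Tj}=h_i^{-1}h_j\,x_{ij}\ \text{ whenever }i\sim j.
\end{equation}
Suppose that this holds and that $x_{ij}\neq0$ with $i>j$. Then $i\sim j$ because $x\in P_+$. So $x_{Ti,Tj}\neq0$ and $Ti-Tj=i-j>0$, and the argument can be repeated. If instead $i<j$, we argue in the same way with $P_-$ and $T^{-1}$. Let $\nu$ be the order of $T$. In both cases we obtain $T^ki\sim T^kj$ and $T^ki-T^kj=i-j$ for all $k$, and hence
\begin{equation}\label{eq:mono}
\prod_{k=0}^{\nu-1}h_{T^ki}^{-1}h_{T^kj}=1.
\end{equation}
The $T$-orbit of $i$ is a nontrivial translate of that of $j$, so the two orbits are different. For $i$ and $j$ in different orbits, the left hand side of Eq.~\eqref{eq:mono} is a nonconstant Laurent monomial. Since $\bfk$ is infinite, we can choose $h$ at which none of these finitely many monomials equals $1$. This $h$ satisfies Eq.~\eqref{eq:diag}.

Now consider the morphism of smooth varieties
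\[
\Phi:\cM^\times\times H\to G,\qquad\big((a,b),h'\big)\mapsto bh'a^{-1}.
\]
Its differential at $(1,h)$ is $((a,b),y)\mapsto bh-ha+y$, where $(a,b)\in\cM$ and $y$ is diagonal. Suppose that $w\in A$ is orthogonal to the image under the trace form. Then the diagonal entries of $w$ vanish, and
\[
\psi\big((a,b)(wh,hw)\big)=\tr(wha)-\tr(wbh)=0,\quad\forall(a,b)\in\cM.
\]
So $(wh,hw)\in\cM^\perp=\cM$, that is, $\delta(hw)\in\cM^h$. By Eq.~\eqref{eq:diag}, $w$ is diagonal, and hence $w=0$. Thus the differential is surjective, and the image of $\Phi$ contains a nonempty open subset of $G$.

The intersection $\cM^{g'}\cap\delta(A)$ always contains $\bfk1$, and its dimension is upper semicontinuous in $g'$. So
\[
U=\{g'\in G\mid\cM^{g'}\cap\delta(A)=\bfk1\}
\]
is open. It contains $g$, since $\cM^g\subseteq\cL_\Gamma^g\oplus\bfk1$. Therefore $U$ meets the image of $\Phi$. By Eq.~\eqref{eq:conj}, $U$ contains some $h'\in H$. By Eq.~\eqref{eq:fix}, $\cM^{h'}$ contains $\delta(x)$ for every diagonal matrix $x$ whose entries are constant on the orbits of $T$. So $T$ has only one orbit.
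\end{proof}

\begin{lemma}\label{le:orbit}
Let $\Gamma$ be a marked cycle.
\begin{enumerate}
\item $\cL_\Gamma$ is admissible, and the corresponding solution is $r_\Gamma$.
\item If $\cL_\Gamma^g$ is admissible, then it is conjugate to $\cL_\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The adjoint $\theta^*$ of $\theta$ for the trace form sends $e_{Ti,Tj}$ to $e_{ij}$ if $i\sim j$ and $i\neq i_0$, and kills the other matrix units. Both maps are nilpotent and preserve the difference between the row index and the column index. By definition, $\cL_\Gamma$ contains $(a,\theta(a))$ for every upper triangular $a\in A$, and $(\theta^*(b),b)$ for every strictly lower triangular $b\in A$.

Write $x\in A$ as $x_++x_-$, with $x_+$ upper triangular and $x_-$ strictly lower triangular. Take $a=(1-\theta)^{-1}x_+$ and $b=-(1-\theta^*)^{-1}x_-$, and add the two elements above. We find that $(\rho(x),\rho(x)-x)\in\cL_\Gamma$, where
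\[
\rho(x)=\sum_{k\ge0}\theta^k(x_+)-\sum_{k\ge1}\theta^{*k}(x_-).
\]
As $\dim\cL_\Gamma=d$, it follows that $D=\delta(A)\oplus\cL_\Gamma$. So $\cL_\Gamma$ is admissible, with solution $\rho$. Finally,
\[
\sum_{i\le j}\tr(xe_{ji})\,\theta^k(e_{ij})=\theta^k(x_+),\qquad\sum_{i<j}\tr\big(x\,\theta^k(e_{ij})\big)e_{ji}=\theta^{*k}(x_-).
\]
Hence $\rho=r_\Gamma$.

(ii) The algebraic group $K=(\cL_\Gamma^+)^\times$ has dimension $d+1$ and normalizes $\cL_\Gamma$. It acts on $G$ by $(a,b)\cdot g=bga^{-1}$. If $(a,b)$ fixes $g$, then $b=gag^{-1}$, so
\[
\delta(b)\in(\cL_\Gamma^+)^g=\cL_\Gamma^g\oplus\bfk1.
\]
When $\cL_\Gamma^g$ is admissible, this forces $a=b$ to be a scalar. The orbit of $g$ then has dimension $d$, so it is open in $G$. By Item (i), the orbit of $1$ is open as well. Since $G$ is irreducible, the two orbits coincide. Now apply Eq.~\eqref{eq:conj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
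We have reduced to $\mu=1$ and $s=\Omega$. By Lemmas~\ref{le:pattern}, \ref{le:cycle} and~\ref{le:orbit}, the subalgebras $\cL_\Gamma$, with $\Gamma$ a marked cycle, represent each conjugacy class of admissible subalgebras exactly once. By Lemmas~\ref{le:adm} and~\ref{le:orbit}(i), the tensors $r_\Gamma$ do the same for the solutions.
\end{proof}

\subsection{Extended $\calo$-operators and Rota-Baxter operators}\label{ss:appl}

We keep the assumptions on $\bfk$ and $A$ made in Section~\ref{ss:cycles}, and let $\mu$ be arbitrary again.

\begin{coro}
Let $\alpha,\beta\in A\ot A$ satisfy $\alpha+\alpha^t=\mu\,1\ot1$ and $\beta=\beta^t$. Let $\kappa\neq0$ and choose $c\in\bfk$ with $c^2=-\kappa$.
\begin{enumerate}
\item If $\mu=0$, then $\alpha$ is an extended $\calo$-operator with modification $\beta$ of mass $\kappa$ if and only if $\beta=0$ and $\alpha$ is an $\calo$-operator.
\item If $\mu\neq0$, then $\alpha$ is an extended $\calo$-operator with modification $\beta$ of mass $\kappa$ if and only if $\alpha+c\beta$ is conjugate to some $r_{\Gamma,S}$.
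\end{enumerate}
\end{coro}

\begin{proof}
The pair $(\alpha,\beta)$ is an extended $\calo$-operator of mass $\kappa$ if and only if $(\alpha,c\beta)$ is one of mass $-1$. The latter pair comes from $r=\alpha+c\beta$ by Eq.~\eqref{eq:ab}. By Lemma~\ref{le:inv} and Theorem~\ref{thm:general}, the condition says that $r$ solves the $\mu$-AYBE and has invariant symmetrizer. Apply Proposition~\ref{pp:rigid}(i) and Theorem~\ref{thm:class}.
\end{proof}

Recall that a linear map $Q:A\to A$ is a {\bf Rota-Baxter operator of weight $\lambda$} if $Q(x)Q(y)=Q(Q(x)y+xQ(y)+\lambda xy)$ for all $x,y\in A$.

\begin{coro}
Let $A=M_n(\bfk)$ and $\mu\neq0$. Let $Q:A\to A$ be a linear map whose adjoint $Q^*$ for the trace form satisfies
\[
Q(x)+Q^*(x)+\lambda x=\mu\tr(x)1,\quad\forall x\in A.
\]
Then $Q$ is a Rota-Baxter operator of weight $\lambda$ if and only if, for some marked cycle $\Gamma$, either $\lambda=-\mu$ and $Q$ is conjugate to $\mu r_\Gamma$, or $\lambda=\mu$ and $Q$ is conjugate to $\mu(r_\Gamma-\id)$. The marked cycle is unique.
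\end{coro}

\begin{proof}
The hypothesis says that $Q^\dagger=Q+\lambda\,\id$, so the symmetrizer of $Q$ is $-\lambda\Omega$. By Eq.~\eqref{eq:f1}, the Rota-Baxter identity is $E(Q)=0$. Apply Theorem~\ref{thm:class}.
\end{proof}

\begin{remark}
For $\lambda=\mu$ these are the operators by which Goncharov and Gubarev~\cite{GG} describe double Lie algebras of nonzero weight on $\bfk^n$. The corollary classifies them for every $n$.
\end{remark}

\begin{exam}
Let $\mu=1$.
\begin{enumerate}
\item For $A=\bfk^n$, all cells are singletons and conjugation is trivial. There are $(n-1)!\cdot n$ marked cycles, and hence exactly $2^nn!$ solutions with invariant symmetrizer.
\item For $A=M_2(\bfk)$ there are four classes. They are represented by
\[
e_{11}\ot e_{22}-e_{12}\ot e_{21},\qquad e_{22}\ot e_{11}-e_{12}\ot e_{21},
\]
and by the sums of these two tensors with $\Omega$.
\item For $A=M_3(\bfk)$, each of the two $3$-cycles occurs in three marked cycles with singleton cells and in one with a cell of size two. So there are sixteen classes.
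\end{enumerate}
\end{exam}

\end{document}
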